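\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Smoothable Schubert classes in partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schubert class is \emph{smoothable} if some nonsingular subvariety represents it. We determine the smoothable Schubert classes in all partial flag varieties of type $A$, by three numerical conditions on the Schubert index. We also describe all of their nonsingular representatives.
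\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Schubert varieties are usually singular, but a singular Schubert variety may be rationally equivalent to a nonsingular subvariety. The Schubert divisor of a Grassmannian, for instance, moves to a smooth hyperplane section. Coskun \cite{Cos} showed that many Schubert classes in Grassmannians have no smooth representative. The rigidity theorems of Liu, Sheshmani and Yau \cite{LSY} give further such classes in flag varieties.

Here we settle the question for every Schubert class in every partial flag variety of type $A$.

\subsection{Partial flag varieties (of type $A$)}
Let $V$ be an $n$-dimensional complex vector space, and write $[m]=\{1,\dots,m\}$. For a permutation $w\in S_n$, set
$$I_p:=\{w(1),\dots,w(p)\},\qquad r(p,q):=\#(I_p\cap[q]),\qquad \alpha_q:=w^{-1}(q).$$
A complete flag $F_\bullet$ determines the Schubert variety
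$$X_w:=\{E_\bullet\in \Fl(V)\mid \dim(E_p\cap F_q)\geq r(p,q)\text{ for all }p,q\}.$$
Its dimension is the length $\ell(w)$, and its class is denoted by $\sigma_w$. A \emph{representative} of $\sigma_w$ is a closed subvariety with this class.

A Schubert class of a partial flag variety $F(d_1,\dots,d_m;n)$ pulls back to a class $\sigma_w$, where $w(p)>w(p+1)$ for all $p\notin\{d_1,\dots,d_m\}$. The representatives of $\sigma_w$ are exactly the preimages of the representatives of the original class (Lemma \ref{proj}). So the following problem covers all partial flag varieties.

\begin{Prob}\label{problem}
For which $w$ does $\sigma_w$ have a smooth representative? What are the smooth representatives?
\end{Prob}

Put $a_0=b_0=0$ and
$$a_p:=\max\{a\geq0\mid [a]\subset I_p\},\qquad b_p:=\max I_p,\qquad h_p:=b_p-a_p.$$
Thus $F_{a_p}\subset E_p\subset F_{b_p}$ on $X_w$.

\begin{Def}
Let $1\leq p,p',q<n$.
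\begin{enumerate}
\item The pair $(p,q)$ is a \emph{box} of $w$, in row $p$ and column $q$, if $q\in I_p$, $q+1\notin I_p$ and $w(p)\leq q<w(p+1)$. It is an \emph{inclusion} if $q=a_p$ or $q=b_p$. Otherwise it is \emph{special}. A row is special if it contains a special box.
\item The column $q$ is \emph{flexible} if $2\leq q\leq n-2$ and the values $q+2,\ q,\ q+1,\ q-1$ occur in this order in $w$.
\item The pair $p<p'$ is a \emph{link} if $a_{p'-1}<b_p\leq a_{p'}<b_{p+1}$.
\end{enumerate}
\end{Def}

The boxes form Fulton's essential set. The flexible columns are the sub-indices that are essential but not rigid in the sense of \cite{LSY}.

\begin{Def}\label{types}
Let $p$ be a special row whose special boxes lie in flexible columns $q_1<\dots<q_k$. Let $c$ be the largest element of $I_p\cup\{0\}$ below $q_1$. Let $d$ be the largest integer such that $q_k+2,\dots,d$ all lie in $I_p$. Set
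$$L:=[c]\setminus I_p,\qquad H:=I_p\setminus[d].$$
The row is of
\begin{itemize}
\item \emph{hyperplane type} if $k=1$ and $L=H=\emptyset$;
\item \emph{isotropic type} if $d=q_k+2$, $H=\emptyset$, and either $L=\emptyset$, or else $L=\{z\}$, $d-c$ is even and $z$ is the last of the values $1,\dots,d$ to occur in $w$;
\item \emph{coisotropic type} if $c=q_1-2$, $L=\emptyset$, and either $H=\emptyset$, or else $H=\{z\}$, $d-c$ is even and $z$ is the first of the values $c+1,\dots,n$ to occur in $w$.
\end{itemize}
A row of one of these types is \emph{odd} if $L\cup H\neq\emptyset$.
\end{Def}

The main result answers the first half of Problem \ref{problem}.

\begin{Thm}\label{main}
The class $\sigma_w$ is smoothable if and only if all of the following hold:
\begin{enumerate}
\item[(S1)] every special box lies in a flexible column and is the only box in that column;
\item[(S2)] every special row is of hyperplane, isotropic or coisotropic type;
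\item[(S3)] $h_t\geq h_p+h_{p'}$ whenever $(p,p')$ is a link and $p<t<p'$.
\end{enumerate}
\end{Thm}

\begin{Ex}
(1) All classes are smoothable for $n\leq4$. For $n=5$ there are $32$ singular Schubert varieties, and eleven classes are not smoothable. The permutations $24513$ and $35124$ violate (S3), and the following violate (S1):
$$25341,\ 35142,\ 35241,\ 42513,\ 52314,\ 52341,\ 52413,\ 52431,\ 53241.$$

(2) Unlike smoothness of $X_w$ \cite{LS}, smoothability is not a pattern avoidance property, and it is not preserved by inversion. The class of $642531$ is smoothable. The classes of its pattern $52431$ and of its inverse $635241$ are not.

(3) For $n\geq6$ and $w=2,n,n-2,n-1,n-3,n-4,\dots,3,1$, the class $\sigma_w$ is smoothable exactly when $n$ is even.
\end{Ex}

\subsection{The smooth representatives}
For weakly increasing chains of subspaces $A_\bullet$ and $B_\bullet$ with $\dim A_p=a_p$ and $\dim B_p=b_p$, consider the scheme
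$$Y(A,B):=\{E_\bullet\in\Fl(V)\mid A_p\subset E_p\subset B_p\text{ for all }p\}.$$
When (S3) holds, Proposition \ref{stack} constructs an explicit relative position of the two chains, which we call \emph{transverse}. For a special row $p$ as in (S2), set
$$C:=\begin{cases}A_p&\text{if }L=\emptyset,\\ B_{c-1}&\text{otherwise,}\end{cases}\qquad\qquad
D:=\begin{cases}B_p&\text{if }H=\emptyset,\\ A_{d+1}&\text{otherwise.}\end{cases}$$

\begin{Thm}\label{structure}
Let $\sigma_w$ be smoothable. Every smooth representative is cut out in $Y(A,B)$, for a transverse pair $(A,B)$, by one condition for each special row $p$:
\begin{itemize}
\item in hyperplane type, $E_p/C$ lies on a Pl\"ucker hyperplane section of $G(p-c,D/C)$;
\item in isotropic type, $E_p$ is isotropic for a skew form on $D$ pulled back from $D/C$;
\item in coisotropic type, $E_p^\perp\subset V^*$ is isotropic for a skew form on $C^\perp$ pulled back from $C^\perp/D^\perp$.
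\end{itemize}
If a row has several types, any one of them may be used. Conversely, general hyperplanes and forms give a smooth representative.
\end{Thm}

\begin{Cor}\label{family}
The smooth representatives of a Schubert class form a single irreducible family. In particular, they are all diffeomorphic.
\end{Cor}

The smoothing problem for cycles goes back to Borel and Haefliger \cite{BH}. The first counterexample, due to Hartshorne, Rees and Thomas \cite{HRT}, is a Schubert class. Bryant \cite{Bry} studied Schubert classes in Hermitian symmetric spaces by differential systems, and Brion \cite{Br} raised the problem of characterizing the classes of nonsingular subvarieties of flag varieties.

The closest earlier results come from rigidity. Coskun \cite{Cos} classified the rigid classes in Grassmannians. He also proved that a class is not smoothable if a sub-partition of its index gives a rigid singular class in a smaller Grassmannian. Liu \cite{Liu} classified the rigid sub-indices, and Liu, Sheshmani and Yau \cite{LSY,LSY2} treated rigidity in flag varieties. For other homogeneous spaces see \cite{RT,HM,DL}. Rigidity does not decide Problem \ref{problem}, because a class can have many representatives that are all singular. The other Lie types, and multiples of Schubert classes, are not treated here.

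Several of our tools come from earlier work. Slicing by general Schubert varieties is Coskun's method. The deformation that moves one flag element out of another appears in \cite{LSY}. Schubert varieties defined by inclusions were introduced by Gasharov and Reiner \cite{GR}. The permutation $\hat w$ of \S\ref{flags} is modelled on a construction of \'Ulfarsson and Woo \cite{UW}. The vectors $R_q$ of \S\ref{prelim} are a variant of the classical Chow form \cite{GKZ}.

\subsection*{Organization of the paper}
Section \ref{prelim} collects general facts about representatives. In \S\ref{obstructions}, we find singularities that no deformation removes, and deduce (S1). In \S\ref{grass}, we treat the Grassmannian classes that are needed for (S2). In \S\ref{inclusions}, we study the varieties $Y(A,B)$ and condition (S3). The main theorems are proved in \S\ref{flags}.

\section{Preliminaries}\label{prelim}
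In this section, $Y$ is any representative of $\sigma_w$. We write $\pi_p:\Fl(V)\to G(p,V)$ for the projection. The Borel subgroup is the stabilizer of the reference flag $F_\bullet$, which we are free to choose, and $e_1,\dots,e_n$ is a basis adapted to $F_\bullet$.

\subsection{Schubert varieties and degenerations}
The variety $X_w$ is defined by the rank conditions at its boxes \cite[Lemma 3.10]{Fu}. Schubert varieties are Cohen--Macaulay, and intersections of Schubert varieties for the same flag are reduced \cite{Ra}. By \cite[Theorem 1]{Br}, a subvariety whose class is a multiplicity-free sum of Schubert classes degenerates flatly to the corresponding reduced union of Schubert varieties.

\emph{Duality} means the isomorphism $\Fl(V)\cong\Fl(V^*)$. It replaces $w$ by $i\mapsto n+1-w(n+1-i)$. It preserves (S1)--(S3), exchanging $L$ with $H$ and the isotropic type with the coisotropic type.

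\begin{Lem}\label{degen}
\begin{enumerate}
\item There is a flat family over a smooth curve with special fiber $X_w$, whose other fibers are Borel translates of $Y$.
\item If $F\subset V$ has dimension $q$, then $\dim(E_p\cap F)\leq r(p,q)$ for general $E\in Y$.
\item Suppose that $Y_i$ represents $\sigma_{w_i}$ and $X_w=\bigcap X_{w_i}$. If the scheme $\bigcap Y_i$ has dimension at least $\ell(w)$, then it is reduced and irreducible, and it represents $\sigma_w$.
\end{enumerate}
\end{Lem}
\begin{proof}
The closure of the Borel orbit of $Y$ in the Hilbert scheme has a fixed point. This subscheme has class $\sigma_w$, so it contains $X_w$. By Brion's theorem the two have the same Hilbert polynomial, so they are equal. This gives (1). Taking $F_q=F$ gives (2).

For (3), degenerate the $Y_i$ and their intersection simultaneously. The limit of the intersection is a subscheme of the reduced scheme $\bigcap X_{w_i}=X_w$ and has dimension at least $\ell(w)$. So it equals $X_w$. Since this limit is integral, so is $\bigcap Y_i$.
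\end{proof}

\subsection{Classes that arise from projections and slices}
For $i\leq j$ and $E\in Y$, the \emph{fiber on the positions $[i,j]$} is
$$Y^E:=\{E'\in Y\mid E'_t=E_t\text{ for }t<i\text{ and for }t\geq j\}.$$
We regard it as a subvariety of $\Fl(V)$ or of $\Fl(E_j/E_{i-1})$, as convenient.

\begin{Lem}\label{proj}
\begin{enumerate}
\item For every projection $\pi$ to a partial flag variety, $\pi(Y)$ represents the class of $\pi(X_w)$.
\item For general $E$, the fiber $Y^E$ represents $\sigma_{w'}$, where $w'$ fixes the positions outside $[i,j]$ and has the same pattern as $w$ on $[i,j]$. It is smooth if $Y$ is.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose first that $\pi$ forgets only $E_t$. If $w(t)>w(t+1)$, then $\pi_*\sigma_w=0$, so $Y$ is a union of fibers. Otherwise $\pi_*\sigma_w$ is a Schubert class, so $Y\to\pi(Y)$ is birational. In both cases $\pi^{-1}\pi(Y)$ and $\pi^{-1}\pi(X_w)$ have the same class. For an arbitrary projection, the operation $\pi^{-1}\pi$ is a composite of such steps. This proves (1).

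A general fiber of $\pi|_Y$ is the intersection of $Y$ with the preimage of a general Schubert variety dual to $\pi(X_w)$. Its class can therefore be computed on $X_w$. Smoothness follows from generic smoothness.
\end{proof}

Set
$$A_p=A_p(Y):=\bigcap_{E\in Y}E_p,\qquad B_p=B_p(Y):=\sum_{E\in Y}E_p.$$

\begin{Lem}\label{AB}
\begin{enumerate}
\item $\dim A_p=a_p$ and $\dim B_p=b_p$.
\item If $b_t\leq a_s$, then $B_t\subset A_s$.
\item Let $Y^E$ be a general fiber on $[i,j]$, and let $i\leq t<j$. If the value $b_t$ occurs at a position $\geq i$, then $B_t(Y^E)=B_t\cap E_j$. If $a_t+1$ occurs at a position $\leq j$, then $A_t(Y^E)=A_t+E_{i-1}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The union of the spaces $\mathbb P(E_p)$ is $\pi_1\pi_p^{-1}\pi_p(Y)$. By Lemma \ref{proj} it has degree one and dimension $b_p-1$. Together with duality, this gives (1).

In (2) we have $t\leq b_t\leq a_s\leq s$, and the case $t=s$ is clear. If $t<s$, the image of $X_w$ in $G(t,V)\times G(s,V)$ is all of $\pi_t(X_w)\times\pi_s(X_w)$, since every such pair is nested. By dimension the same holds for $Y$. Hence $B_t\subset A_s$.

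In (3), the space $B_t(Y^E)$ has dimension $r(j,b_t)$ and lies in $B_t\cap E_j$. Lemma \ref{degen}(2) gives equality. The other statement is dual.
\end{proof}

\begin{Lem}\label{slice}
Let $Y$ be smooth, and let $w'\in S_{n-1}$ be obtained by deleting the value $1$ from $w$. Then $\sigma_{w'}$ has a smooth representative $Y'$ such that $\pi_{p-1}(Y')\cong\pi_p(Y)$ whenever $1\in I_p$. The dual statement holds for the value $n$.
\end{Lem}
\begin{proof}
Let $j=\alpha_1$ and $0\neq u\in A_j$. Take a general hyperplane $V'$ and put $Y':=\{E\in Y\mid E_{j-1}\subset V'\}$. This is smooth by Kleiman's theorem. It lies in
$$\{E\mid E_{j-1}\subset V',\ u\in E_j\}\cong\Fl(V'),$$
whose homology injects into that of $\Fl(V)$. So its class can be computed for $Y=X_w$, in which case $Y'=X_{w'}$. For $p\geq j$, the map $E_p\mapsto E_p\cap V'$ embeds $\pi_p(Y)$. The image contains $\pi_{p-1}(Y')$ and has the same dimension.
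\end{proof}

\subsection{Chow vectors}
Call $q$ an \emph{ascent} if $\alpha_q<\alpha_{q+1}$, and put $J_q:=\{p\mid\alpha_q\leq p<\alpha_{q+1}\}$. The boxes in column $q$ are the $(p,q)$ with $p\in J_q$ and $w(p)\leq q<w(p+1)$. We use Liu's theorem in the following form.

\begin{Thm}[{\cite[Theorem 1.3]{Liu}}]\label{liu}
Let $Z\subset G(p,V)$ represent the Schubert class with index set $I$, and let $q\in I$, $q+1\notin I$. Suppose that $q=1$, or $q-1\in I$, or $q+2\notin I$. Then there is a $q$-dimensional subspace $F$ with $\dim(\Lambda\cap F)\geq\#(I\cap[q])$ for all $\Lambda\in Z$.
\end{Thm}

In wedge products, we identify a subspace with its Pl\"ucker vector.

\begin{Lem}\label{chow}
For each ascent $q$ there is a nonzero $R_q\in\bigwedge^qV$, unique up to scale, such that for every $p\in J_q$,
\begin{equation}\label{hyp}
\{G\in G(n-q,V)\mid \dim(E_p\cap G)>p-r(p,q)\text{ for some }E\in Y\}=\{G\mid R_q\wedge G=0\}.
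\end{equation}
For every $p\in J_q$ the following hold.
\begin{enumerate}
\item $R_q$ is divisible by $A_p$ and lies in $\bigwedge^qB_p$.
\item If $q$ is not flexible, there is a $q$-dimensional $F$ with $\dim(E_p\cap F)\geq r(p,q)$ for all $E\in Y$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $r=r(p,q)$. For $X_w$, the left side of \eqref{hyp} is closed and Borel stable. It lies in the Schubert divisor $\{G\cap F_q\neq0\}$ and contains $\langle e_q,e_{q+2},\dots,e_n\rangle$, so it is this divisor. For $Y$, the left side is obtained by taking images and preimages under $\pi_p$, $\pi_{p-r+1}$ and $\pi_{n-q}$. By Lemma \ref{proj}, it is a Pl\"ucker hyperplane section. For consecutive $p,p+1\in J_q$, one of the two conditions on $G$ implies the other. So the hyperplane section does not depend on $p$.

(1) Let $u\in A_p$ and let $f\in V^*$ vanish on $u$. The map $v\mapsto v+f(v)u$ fixes every point of $\pi_p(Y)$. It is unipotent, so it fixes $R_q$. Thus $u\wedge\iota_fR_q=0$ for all such $f$, which means that $u$ divides $R_q$. The second assertion is dual.

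(2) Theorem \ref{liu} applies to $\pi_p(Y)$ for $p=\alpha_q$ or for $p=\alpha_{q+1}-1$. The resulting $F$ meets every $G$ in \eqref{hyp}, so $R_q=F$. Suppose $\dim(E_p\cap F)<r$ for some $p\in J_q$ and $E\in Y$. Then some complement $G$ of $F$ satisfies $\dim(E_p\cap G)>p-r$, contradicting \eqref{hyp}.
\end{proof}

\subsection{Generic singularities}
Let $M(a,b)$ be the cone of $a\times b$ matrices of rank at most one. Order the points $(t,w(t))$ by the product order. We need two cases of the description of generic singularities by Manivel \cite{Ma}; see also \cite{Cor}.

\begin{Thm}\label{generic}
In each case below there is $v<w$ such that the intersection of $X_w$ with the opposite Schubert cell of $v$ is the stated cone. Near $v$, the variety $X_w$ is the product of this cone with an affine space.
\begin{enumerate}
\item[(I)] Let $s'<s$. Suppose that the points with $s'<t<s$ and $w(s)<w(t)<w(s')$ form two nonempty sets, each point of the first being smaller than each point of the second. Let the first have $l$ maximal points and the second $m$ minimal points. The cone is $M(l+1,m+1)$. If $l=m=1$, these two points and the positions $s',s$ form a pattern $4231$, and $v$ rearranges it to $2143$.
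\item[(II)] Suppose that the positions $i<s-1<s<j$ carry the pattern $3412$ and $w(i)=w(j)+1$. Let $l$ be the number of maximal points among those with $i<t<s-1$, $w(s)<w(t)<w(j)$. Let $m$ be the number of minimal points among those with $s<t<j$, $w(i)<w(t)<w(s-1)$. The cone is $M(2,l+m+2)$. If $l=m=0$, then $v$ rearranges the pattern to $1324$.
\end{enumerate}
\end{Thm}

Near $v$ we use the coordinates $u_{ji}$, $i<j$, in which $E_p$ is spanned by the vectors
$$g_i=e_{v(i)}+\sum_{j>i}u_{ji}e_{v(j)},\qquad i\leq p.$$
Suppose the cone is $M(2,2)$, and the pattern occupies the positions $i_1<i_2<i_3<i_4$. The $u_{ji}$-axis lies in the cone when $v<v\cdot(i\,j)\leq w$. This holds for the pairs
\begin{equation}\label{axes}
\text{(I)}\ (i_1,i_3),(i_1,i_4),(i_2,i_3),(i_2,i_4);\qquad
\text{(II)}\ (i_1,i_2),(i_1,i_3),(i_2,i_4),(i_3,i_4).
\end{equation}
So these four axes span the tangent space of the cone at its vertex.

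\section{Obstructions to smoothing}\label{obstructions}
In this section, we show that (S1) is necessary. The singularities of $X_w$ alone do not decide the matter, as the following example shows.

\begin{Ex}
The varieties $X_{3412}$ and $X_{35124}$ both have the quadric cone $M(2,2)$ as a singularity. The first is $\{E_1\subset F_3,\ F_1\subset E_3\}$, and it is smoothed by moving $F_1$ out of $F_3$. The second has the extra condition $F_3\subset E_4$, which prevents this.
\end{Ex}

\subsection{Singularities that persist}
\begin{Lem}\label{persist}
Let $Y$ represent $\sigma_w$, and let $v$ be as in Theorem \ref{generic}. Then $Y$ is singular in each of the following cases:
\begin{enumerate}
\item the cone is not $M(2,2)$;
\item the cone is $M(2,2)$, and there is a $2\times2$ matrix of regular functions vanishing at $v$ whose linear terms are, up to sign, the four coordinates \eqref{axes}, and whose determinant vanishes on all Borel translates of $Y$.
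\end{enumerate}
\end{Lem}
\begin{proof}
Take the family of Lemma \ref{degen}(1). In case (1), the cone has no nontrivial first order deformations \cite{Sch}, and neither does its product with an affine space. So the family is formally trivial near $v$. Its relative singular locus, defined by a Fitting ideal, is therefore flat over the curve at $v$, and meets the general fiber.

In case (2), let $N$ be the zero locus of the matrix in the total space of the family. The vertex of $M(2,2)$ is cut out set-theoretically by three equations, so $\dim_vN\geq\ell(w)-2$. On the transversal cone in the special fiber, $v$ is an isolated point of $N$. Hence $\dim_v(N\cap X_w)\leq\ell(v)=\ell(w)-3$. It follows that $N$ dominates the curve, and that it has codimension three at some point of a general fiber.

Suppose that fiber were smooth. Its local ring would be factorial, so the matrix would be a column times a row. Its zero locus would then have codimension at most two, a contradiction.
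\end{proof}

\begin{Lem}\label{typeI}
Let $s'<p<s$ and $w(s)\leq q<w(s')$. Suppose that each point with $s'<t<s$ and $w(s)<w(t)<w(s')$ satisfies either $t\leq p$, $w(t)\leq q$, or $t>p$, $w(t)>q$, and that both kinds occur. Suppose also that some $q$-dimensional $F$ has $\dim(E_p\cap F)\geq r(p,q)$ for all $E\in Y$. Then $Y$ is singular.
\end{Lem}
\begin{proof}
Take $F_q=F$ and write $r=r(p,q)$. We are in case (I), and may assume that the cone is $M(2,2)$. The map $E_p\to V/F_q$ has rank at most $p-r$ on all Borel translates of $Y$. At $v$ it has rank $p-r-1$, with an invertible block indexed by the $i\leq p$ such that $v(i)>q$.

The Schur complement of this block therefore has rank at most one on the translates. Its entries are indexed by $i\leq p<j$ with $v(i)\leq q<v(j)$, and have linear terms $u_{ji}$. Apply Lemma \ref{persist} to the submatrix with $i\in\{i_1,i_2\}$ and $j\in\{i_3,i_4\}$.
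\end{proof}

\begin{Lem}\label{typeII}
Suppose that $q,q+1,t,t+1$ lie strictly between $w(s)$ and $w(s-1)>w(s)$, and that
$$\alpha_q,\ \alpha_{t+1}<s-1,\qquad \alpha_{q+1},\ \alpha_t>s.$$
Then $\sigma_w$ is not smoothable.
\end{Lem}
\begin{proof}
By Lemma \ref{slice}, we may assume that $w(s-1)=n$ and $w(s)=1$. Let $Y$ be a representative. Both $s-2$ and $s$ lie in $J_q$, so Lemma \ref{chow}(1) gives $0\neq A_s\subset B_{s-2}\neq V$. Choose $F_\bullet$ with $F_1\subset A_s$ and $B_{s-2}\subset F_{n-1}$. Then $F_1\subset E_s$ and $E_{s-2}\subset F_{n-1}$ on all Borel translates of $Y$.

Case (II) applies with $i=\alpha_{t+1}$ and $j=\alpha_t$, and we may assume that the cone is $M(2,2)$. Then $v(i)=1$ and $v(j)=n$. Let $g^1,\dots,g^n$ be the basis dual to $g_1,\dots,g_n$. On the translates of $Y$,
$$0=e_n^*(e_1)=\sum_m e_n^*(g_m)\,g^m(e_1)=e_n^*(g_{s-1})\,g^{s-1}(e_1)+e_n^*(g_s)\,g^s(e_1).$$
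For $m=s-1,s$ we have $e_n^*(g_m)=u_{jm}$, and $g^m(e_1)$ has linear term $-u_{mi}$. So Lemma \ref{persist} applies.
\end{proof}

\subsection{The first condition}
\begin{Prop}\label{S1}
If $\sigma_w$ is smoothable, then {\upshape(S1)} holds.
\end{Prop}
\begin{proof}
Let $(p,q)$ be a special box, and suppose that $q$ is not flexible. Let $s$ be the first position after $p$ with $w(s)\leq q$. Let $s'$ be the last position before $p$ with $w(s')>q$. Both exist because the box is special, and $s>p+1$.

By Lemmas \ref{chow}(2) and \ref{typeI}, either all values in the positions $(s',p]$ are below $w(s)$, or all values in the positions $(p,s)$ are above $w(s')$. By duality, assume the latter. Since $w(s')>q+1$, we get $\alpha_{q+1}>s$. Also $\alpha_q\leq p<s-1$.

The values $q+1,\dots,w(s')$ lie strictly between $w(s)$ and $w(s-1)$. The first occurs after position $s$, and the last occurs before position $s-1$. So two consecutive ones $t,t+1$ satisfy the hypothesis of Lemma \ref{typeII}. This is a contradiction, and $q$ is flexible.

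Suppose that column $q$ has two boxes. Between them there is a position $s$ with $\alpha_q<s-1<s<\alpha_{q+1}$ and $w(s-1)>q\geq w(s)$. As $\alpha_{q+2}<\alpha_q$, Lemma \ref{typeII} applies with $t=q+1$. This is again a contradiction.
\end{proof}

\section{The smoothing problem in Grassmannians}\label{grass}
In this section, we study the \emph{staircase class} in $G(m,V)$, where $m,n-m\geq k+1$. It has partition $(k,\dots,2,1)$ and codimension $\binom{k+1}2$. Its index set is
$$\{q_1,\dots,q_k\}\cup\{q_k+2,\dots,n\},\qquad q_{i+1}=q_i+2.$$
The results above apply to its representatives by taking preimages in $\Fl(V)$.

\begin{Ex}\label{isotropic}
Let $m=k+1$, and let $S$ be the tautological subbundle. The Schur polynomial of $(k,\dots,1)$ in $k+1$ variables is $\prod_{i<j}(x_i+x_j)$. So the staircase class is the top Chern class of $\bigwedge^2S^*$.

A skew form $\omega$ with kernel $K$ gives a section of this bundle, whose zero scheme is the isotropic Grassmannian of $\omega$. At an isotropic $\Lambda$, the differential of the section has cokernel $\bigwedge^2(\Lambda\cap K)^*$. Hence the section is transversal exactly when $\dim K\leq1$.
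\end{Ex}

\begin{Prop}\label{stair}
Let $Z\subset G(m,V)$ be a smooth representative of the staircase class.
\begin{enumerate}
\item If $m=k+1$, then $R_{q_k}\in\bigwedge^{n-2}V\cong\bigwedge^2V^*$ is a skew form with kernel of dimension at most one, and $Z$ is its isotropic Grassmannian.
\item If $k\geq2$, then $m=k+1$ or $n-m=k+1$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Call the form $\omega$. By \eqref{hyp}, its isotropic $2$-planes are exactly the $2$-planes contained in members of $Z$. So every $\Lambda\in Z$ is isotropic, and this property determines $\omega$ up to scale.

Let $\omega$ have rank $2\nu$ and kernel $K$. Suppose $\nu\leq k$. Then $q=\dim K$ is one of the $q_i$, and $\dim(\Lambda\cap K)\geq k+1-\nu=r(m,q)$ on $Z$. Lemma \ref{typeI}, with $s'=\alpha_{q+2}$ and $s=\alpha_{q-1}$, shows that $Z$ is singular. Hence $\nu\geq m$.

The isotropic $\Lambda$ with $\dim(\Lambda\cap K)=j$, if there are any, form a locus of dimension
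$$\dim Z-2j(\nu-m)-j^2-\tbinom{j+1}{2}.$$
So the zero scheme of $\omega$ has the expected dimension. It is a generically reduced local complete intersection with the class of $Z$, and therefore equals $Z$. Example \ref{isotropic} now gives $\dim K\leq1$.

(2) Suppose that $m,n-m\geq k+2$. For general $v\in V$, the variety $Z_v:=\{\Lambda/v\mid v\in\Lambda\in Z\}$ is a smooth representative of the staircase class in $G(m-1,V/v)$. So we may assume $m=k+2$.

Then $R_{q_k}$ is a $3$-form $\psi$ that vanishes on all members of $Z$. By (1), $Z_v$ is the isotropic Grassmannian of $\omega:=\iota_v\psi$, which has rank at least $2k+2\geq6$. Since $4\leq k+2\leq n/2$, every $\omega$-isotropic $3$-plane of $V$ lies in an isotropic $(k+2)$-plane through $v$. So $\psi$ vanishes on it.

The isotropic $3$-planes span the kernel of the contraction $\iota_\omega:\bigwedge^3V\to V$. Indeed, after splitting off $\ker\omega$, this is the irreducibility of the primitive exterior powers of a symplectic space. Hence $\psi=f\wedge\omega$ for some $f\in V^*$, and $f(v)=1$.

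Put $V'=\ker f\cong V/v$. A general $\Lambda\in Z$ contains the isotropic $(k+1)$-plane $\Lambda\cap V'$. The $(k+2)$-planes that contain an isotropic $(k+1)$-plane of $V'$ form the image of a $\mathbb P^{n-k-2}$-bundle over $Z_v$. This bundle has dimension $\dim Z$, so its image is $Z$.

As $\dim V'\geq2k+3$, there is an isotropic $(k+2)$-plane $\Lambda_0\subset V'$. All of its hyperplanes are isotropic, so $Z$ contains every line of the Grassmannian through $\Lambda_0$. These lines span the whole tangent space, and $Z$ is singular at $\Lambda_0$.
\end{proof}

For $k=1$ the representatives are hyperplane sections. We need to know when a degenerate one can be smooth.

\begin{Lem}\label{hyperplane}
Let $C\subset D\subset V$, with $y=\dim C$, $x=\dim V/D$ and $x+y>0$. Let $\dim D/C=k'+k''$ with $k',k''\geq2$. Let $R=C\wedge\bar R$, where $0\neq\bar R\in\bigwedge^{k''}(D/C)$. If $\{\Lambda\wedge R=0\}\subset G(k'+x,V)$ is smooth, then $(x,y,k')=(0,1,2)$ or $(x,y,k'')=(1,0,2)$.
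\end{Lem}
\begin{proof}
The section is singular at $\Lambda$ if $\Lambda'\wedge R=0$ for all hyperplanes $\Lambda'\subset\Lambda$. If $y\geq2$, this holds whenever $\dim(\Lambda\cap C)\geq2$. The case $x\geq2$ is dual. If $x=y=1$, it holds whenever $C\subset\Lambda\subset D$ and $(\Lambda/C)\wedge\bar R=0$.

By duality, it remains to exclude $x=0$, $y=1$, $k'\geq3$. View $\bar R$ as a $k'$-form on $D/C$. It suffices to find a $(k'-1)$-plane $\Lambda/C$ whose contraction with this form vanishes. Contracting with $k'-3$ independent vectors leaves a $3$-form $\psi$ on a space $V_0$ of dimension $N\geq5$. We need $u\neq0$ such that $\iota_u\psi$ is degenerate on $V_0/u$.

This is automatic if $N$ is even. If $N=2s+1$, the Pfaffian of $\iota_u\psi$ is a section of $\mathcal O(s-1)$ on $\mathbb P(V_0)$. It has a zero because $s\geq2$.
\end{proof}

\section{Varieties defined by inclusions}\label{inclusions}
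In this section, $w$ has no special box. Thus $X_w=Y(A,B)$ for $A_t=F_{a_t}$ and $B_t=F_{b_t}$.

\subsection{Admissible pairs}
\begin{Def}
A pair of chains $(A,B)$ of dimensions $(a_t)$ and $(b_t)$ is \emph{admissible} if $A_t\subset B_t$ for all $t$, and $B_t\subset A_s$ whenever $b_t\leq a_s$.
\end{Def}

\begin{Prop}\label{admissible}
If $(A,B)$ is admissible, then $Y(A,B)$ is reduced and irreducible, and it represents $\sigma_w$.
\end{Prop}
\begin{proof}
By Lemma \ref{degen}(3), it suffices to show that $\dim Y(A,B)\geq\ell(w)=\sum m_t$, where $m_t:=\#\{j>t\mid w(j)<w(t)\}$. We choose $E_1,E_2,\dots$ in turn, with $m_t$ parameters at step $t$, so that
$$E_t\subset B_t,\qquad\dim(E_t\cap A_s)=r(t,a_s)\quad\text{for all }s\geq t.$$
For $s=t$, the second condition says that $A_t\subset E_t$. Suppose that $E_{t-1}$ has been chosen. Then
\begin{equation}\label{sum}
\dim(E_{t-1}+A_s)=t-1+\#\{j\geq t\mid w(j)\leq a_s\}\qquad(s\geq t).
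\end{equation}

Let $t'\geq t$ be maximal with $w(t),\dots,w(t')\leq w(t)$, so that $b_{t'}=b_t$. Let $q$ be maximal with $w(t),w(t)+1,\dots,q\in I_{t'}$. The values in $(w(t),q]$ occur before position $t$. Consequently, if $s\geq t$ and $a_s\geq w(t)$, then $a_s\geq q$.

Either $t'=q=n$, or $(t',q)$ is a box. So $q=b_t$ or $q=a_{t'}$. Put $W=B_t$ in the first case, and $W=E_{t-1}+A_{t'}$ in the second. In both cases $\dim W=t+m_t$. By admissibility, $E_{t-1}\subset W\subset B_t$, and $W\subset E_{t-1}+A_s$ for every $s\geq t$ with $a_s\geq w(t)$. If instead $a_s<w(t)$, then $W\not\subset E_{t-1}+A_s$ by \eqref{sum}. So a general $E_t$ between $E_{t-1}$ and $W$ has the required properties.
\end{proof}

\subsection{Transverse pairs}
Choose a basis of $V$ in which all $A_t$ and $B_t$ are coordinate subspaces. For a basis vector $e$, set
$$\lambda(e):=\min\{t\mid e\in B_t\},\qquad\rho(e):=\min\{t\mid e\in A_t\}.$$
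We say that $e$ \emph{opens} at time $\lambda(e)$ and \emph{closes} at time $\rho(e)$. It is \emph{alive} at $t$ if $\lambda(e)\leq t<\rho(e)$. Exactly $h_t$ vectors are alive at $t$. The multiset of pairs $(\lambda(e),\rho(e))$ is equivalent to the relative position of $A$ and $B$.

\begin{Def}
The vector $e$ \emph{crosses} $e'$ if $\lambda(e)<\lambda(e')\leq\rho(e)<\rho(e')$. An admissible pair is \emph{transverse} if $b_{\lambda(e')-1}\leq a_{\rho(e)}$ whenever $e$ crosses $e'$.
\end{Def}

The conormal space of $Y(A,B)$ at $E$ is $\cA+\cB\subset\operatorname{End}(V)$, where
$$\cA:=\sum_t\Hom(V/E_t,A_t),\qquad\cB:=\sum_t\Hom(V/B_t,E_t).$$
For an admissible pair, $\cA\cap\cB$ contains
$$\cC_0:=\sum_t\Hom(V/B_t,A_t)\qquad\text{and}\qquad\cC:=\cC_0+\sum_{b_t\leq a_s}\Hom(V/E_s,E_t).$$
The dimensions of $\cA$, $\cB$ and $\cC_0$ depend only on $w$.

If $E$ is a coordinate flag, all of these spaces are spanned by tensors $e\otimes e'^*$. Put $p=\lambda(e')-1$ and $p'=\rho(e)$. Then
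\begin{equation}\label{tensor}
e\otimes e'^*\in(\cA\cap\cB)\setminus\cC_0\iff e\in E_p,\ \ e'\notin E_{p'},\ \ p<p'.
\end{equation}
In this case $e$ crosses $e'$.

\begin{Prop}\label{smooth}
Let $(A,B)$ be admissible.
\begin{enumerate}
\item If $(A,B)$ is transverse, then $Y(A,B)$ is smooth.
\item If $w(1)>w(n)$, then $Y(A,B)$ is singular wherever $\cA\cap\cB\neq\cC_0$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By \eqref{tensor}, we have $\cA\cap\cB=\cC$ at every coordinate flag of $Y(A,B)$. The dimension of $\cA\cap\cB$ is upper semicontinuous, and that of its subspace $\cC$ is lower semicontinuous. So the tangent spaces have constant dimension near a coordinate flag. As $Y(A,B)$ is reduced, it is smooth there. The singular locus is closed and stable under the diagonal torus, and it has no fixed point. So it is empty.

(2) The coordinate flag of $w$ is a smooth point of $X_w$. It suffices to show that $\cA\cap\cB=\cC_0$ at this point. Otherwise, take $e=e_{w(i)}$ as in \eqref{tensor}, so that $i\leq p<p'<n$.

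Since $w(p+1)>b_p\geq w(i)$, there is $s\in[i,p]$ with $w(s)\leq w(i)<w(s+1)$. Let $q$ be maximal with $w(i),w(i)+1,\dots,q\in I_s$. Then $(s,q)$ is a box. As $s<p'=\rho(e)$, we have $a_s<w(i)$, and hence $q=b_s$. But all values up to $q$ lie in $I_{p'}$. Thus $w(1)\leq b_s\leq a_{p'}<w(n)$, a contradiction.
\end{proof}

\begin{Prop}\label{stack}
A transverse pair exists if and only if {\upshape(S3)} holds. It is then unique up to $GL(V)$, and is given by the following rule. At each time $t=1,\dots,n$, open $b_t-b_{t-1}$ vectors, and then close $a_t-a_{t-1}$ vectors:
\begin{itemize}
\item if there is a link $(p,t)$, keep open only $h_t$ vectors that opened at time $p+1$;
\item otherwise, close the most recently opened vectors.
\end{itemize}
\end{Prop}
\begin{proof}
A minimal interval $[p,p']$ with $b_p\leq a_{p'}$ is either a link or a single time with $h_p=0$. For a link we have $h_p,h_{p'}>0$. We also have $p'\geq p+2$, since otherwise $w(p+1)$ would equal both $a_p+1$ and $b_{p+1}$.

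Let $(A,B)$ be transverse, and let $(p,p')$ be a link. Since $B_p\subset A_{p'}$ and $b_p>a_{p'-1}$, some $e_0$ has $\lambda(e_0)\leq p$ and $\rho(e_0)=p'$. Similarly, some $e_0'$ has $\lambda(e_0')=p+1$ and $\rho(e_0')>p'$. A vector that is alive at $p$ and closes before $p'$ would cross $e'_0$, violating transversality. So every vector alive at $p$ closes at $p'$. Using $e_0$ in the same way, every vector alive at $p'$ opens at $p+1$. These two sets of vectors are disjoint, and both are alive for $p<t<p'$. This proves (S3).

Suppose that $e$ crosses $e'$. At each time in $[\lambda(e')-1,\rho(e)]$ one of them is alive, so this interval contains a link $(p,p')$. Then $e$ is alive at $p$ and $e'$ is alive at $p'$, so $\rho(e)=p'$ and $\lambda(e')=p+1$. Hence the pair obeys the rule, which proves uniqueness.

Conversely, assume (S3). Links are minimal, so they are not nested. If two links satisfied $p<\tilde p<p'<\tilde p'$, then (S3) would give $h_{\tilde p}>h_{p'}>h_{\tilde p}$. So only the second clause of the rule is used strictly between the ends of a link $(p,p')$. At those times at least $h_p+h_{p'}$ vectors are alive. Therefore $h_{p'}$ of the vectors opened at $p+1$ survive until time $p'$, and the rule can be carried out.

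Every vector that opens by time $p$ closes by time $p'$, so the resulting pair is admissible. A crossing can only have $(\lambda(e')-1,\rho(e))$ equal to a link, so the pair is transverse.
\end{proof}

\section{The smoothing problem in partial flag varieties}\label{flags}
In this section, we prove the main theorems. By Proposition \ref{S1}, we may assume (S1) throughout.

\subsection{Special rows}
Fix a special row $p$, with the notation of Definition \ref{types}. Put
$$y:=\#L,\qquad x:=\#H,\qquad k':=\#\big((c,d]\cap I_p\big),\qquad k'':=d-c-k'.$$

\begin{Lem}\label{shape}
\begin{enumerate}
\item We have $q_{i+1}=q_i+2$. The values in $(c,d]$ occur in $w$ as follows: first $q_k+2,\dots,d$ in some order, then
$$q_k,\dots,q_1,\quad q_k+1,\dots,q_1+1,$$
then $c+1,\dots,q_1-1$ in some order. The elements of $L$ occur after $q_1+1$.
\item If $y>0$, then $I_{c-y}=I_p\cap[c]$, so $b_{c-y}=c$. If $x>0$, then $I_{d+x}=I_p\cup[d]$, so $a_{d+x}=d$.
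\end{enumerate}
\end{Lem}
\begin{proof}
(1) Flexibility gives $q_i\pm1\notin I_p$ and $q_i+2\in I_p$. For $i<k$, the run of consecutive elements of $I_p$ starting at $q_i+2$ ends in a special box, and hence at $q_{i+1}$. So $q_{i+1}=q_i+2$.

Since $(p,q_i)$ is the only box in its column, the values in the positions $[\alpha_{q_i},p]$ are at most $q_i$, and those in the positions $(p,\alpha_{q_i+1}]$ exceed $q_i$. This gives the order.

(2) Let $t\leq p$ be the last position with $w(t)\leq c$. Then $(t,c)$ is a box, and $c\neq a_t$ because $y>0$. Suppose it is special. Then $c$ is flexible, so $c+2=q_1$ occurs before $c$. As $w(p)\leq q_1$, this forces $t=p$, contradicting the minimality of $q_1$. Hence $c=b_t$ and $t=c-y$. The second statement is dual.
\end{proof}

Call $\{q_1,q_1+1,\dots,q_k+1\}$ the \emph{block} of the row. Two flexible columns cannot be adjacent, so distinct blocks are disjoint. Let $\hat w$ be obtained from $w$ by rearranging the values of each block in decreasing order. Then
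\begin{equation}\label{length}
\ell(\hat w)=\ell(w)+\sum_{p\text{ special}}\tbinom{k+1}{2},
\end{equation}
where $k$ depends on $p$.

\begin{Lem}\label{hat}
The permutation $\hat w$ has the same numbers $a_t,b_t$ as $w$, and its boxes are the inclusions of $w$.
\end{Lem}
\begin{proof}
In $w$, the value $q_k+2$ precedes the whole block, and $q_1-1$ follows it. Suppose that another block starts at $q+2$, where $q=q_k$. We claim that it entirely precedes the given block. Otherwise $\alpha_{q+2}<\alpha_q<\alpha_{q+3}<\alpha_{q+1}$. Then some $t\in[\alpha_q,\alpha_{q+3})$ has $w(t)\leq q$ and $w(t+1)\geq q+3$. So the boxes of the columns $q$ and $q+2$ lie in the same row, a contradiction.

Hence $\hat w$ has no ascent in $[q_1-1,q_k+1]$. The ascents of $w$ in this range are exactly the $q_i$. For $q$ outside all such ranges, the positions $\alpha_q$, $\alpha_{q+1}$ and the set $w^{-1}[q]$ are unchanged. So the boxes in column $q$ are unchanged, and so are the numbers $r(t,q)$.

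This applies to $q=a_t$ and $q=b_t$, each of which is $0$, $n$, or an ascent that is not flexible. Together with $\hat w\geq w$, it shows that $a_t$ and $b_t$ are unchanged.
\end{proof}

The results of \S\ref{inclusions} therefore apply to $\hat w$, and (S3) means the same for $w$ and $\hat w$.

Suppose that the row $p$ has one of the three types. By Lemma \ref{shape}, the spaces $C\subset D$ of Theorem \ref{structure} have dimensions $c$ and $d$. Let $U=C$ if $y=0$, and $U=E_{c-1}$ if $y=1$. Let $W=D$ if $x=0$, and $W=E_{d+1}$ if $x=1$. On the smooth Schubert variety
$$P_p:=\{E\in\Fl(V)\mid U\subset C,\ D\subset W,\ U\subset E_p\subset W\},$$
the condition in Theorem \ref{structure} is the vanishing of a section $s_p$ of the bundle
$$\cE_p:=\det(E_p/U)^*,\qquad\textstyle\bigwedge^2(E_p/U)^*\qquad\text{or}\qquad\bigwedge^2(W/E_p),$$
according to the type. This bundle has rank $\binom{k+1}2$.

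When $A$ and $B$ are part of the reference flag, let $S_p\subset P_p$ be the Schubert variety defined by the special boxes of row $p$. The Kempf--Laksov formula \cite{KL} and the identity in Example \ref{isotropic} give $[S_p]=c_{\rm top}(\cE_p)\cap[P_p]$. If (S2) holds, then
\begin{equation}\label{cut}
X_w=X_{\hat w}\cap\bigcap_pS_p.
\end{equation}
So $X_w$ is the preimage of $\prod S_p$ under $X_{\hat w}\to\prod P_p$. It is reduced, and by \eqref{length} it has the expected codimension. All the varieties involved are Cohen--Macaulay, so
\begin{equation}\label{class}
\sigma_w=\sigma_{\hat w}\cdot\prod_pc_{\rm top}(\cE_p).
\end{equation}
Here each $c_{\rm top}(\cE_p)$ is a polynomial in the Chern classes of the tautological bundles, independent of $(A,B)$.

\subsection{Necessity}
Let $Y$ be a smooth representative of $\sigma_w$, and put $A_t=A_t(Y)$, $B_t=B_t(Y)$. This pair is admissible by Lemma \ref{AB}. By Proposition \ref{admissible}, $Y(A,B)$ represents $\sigma_{\hat w}$.

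\begin{Lem}\label{image}
If $p$ is a special row with $x=y=0$, then $\pi_p(Y)$ is a smooth representative of the staircase class in $G(k',B_p/A_p)$.
\end{Lem}
\begin{proof}
Only smoothness needs proof. By Lemma \ref{slice}, we may assume $c=0$ and $d=n$. By Lemma \ref{shape}, the block then occupies the positions $p-k+1,\dots,p+k$.

Let $\pi$ forget the $E_t$ with $|t-p|<k$. Then $Y^+:=\pi^{-1}\pi(Y)$ has dimension $\ell(w)+\binom{k+1}2$. Among the forgotten rows only $p$ contains boxes, so Lemma \ref{degen}(3) gives
$$Y=Y^+\cap\pi_p^{-1}\pi_p(Y)$$
as schemes. Since $Y$ is smooth, every tangent space of $\pi_p(Y)$ has codimension at least $\binom{k+1}2$ in that of $G(p,V)$. So $\pi_p(Y)$ is smooth.
\end{proof}

\begin{Prop}\label{S2}
Condition {\upshape(S2)} holds, and $Y$ is the zero scheme in $Y(A,B)$ of sections $s_p$ as above.
\end{Prop}
\begin{proof}
Fix a special row $p$ and a general $E\in Y$. Since $x$ and $y$ are not yet bounded, we extend the notation as follows.
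\begin{itemize}
\item If $y=0$, put $U=C=A_p$ and $i=1$. Otherwise put $U=E_{c-y}$, $C=B_{c-y}$ and $i=c-y+1$.
\item If $x=0$, put $W=D=B_p$ and $j=n$. Otherwise put $W=E_{d+x}$, $D=A_{d+x}$ and $j=d+x$.
\end{itemize}
Let $Y^E\subset\Fl(V)$ be the fiber on $[i,j]$. By Lemma \ref{shape}(2), its index set in row $p$ is
$$[c-y]\cup\{q_1,\dots,q_k\}\cup\{q_k+2,\dots,d+x\}.$$
By Lemma \ref{image}, $Z:=\pi_p(Y^E)$ is a smooth representative of the staircase class in $G(k'+x,W/U)$, where $\dim W/U=k'+k''+x+y$.

For $q=q_k$, the hypersurface \eqref{hyp} of $Y^E$ is contained in that of $Y$. So they have the same Chow vector $R$. By Lemma \ref{chow}(1), $R$ is divisible by $U$ and lies in $\bigwedge^qW$. Varying $E$, we see that $R$ is divisible by $C$ and lies in $\bigwedge^qD$. The Chow vector of $Z$ in $W/U$ is $R/U$, as one sees by lifting subspaces of $W/U$ and adding a complement of $W$. When $k=1$, this vector is the equation of $Z$.

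If $k=1$ and $x=y=0$, the row has hyperplane type. Otherwise Proposition \ref{stair}(2) or Lemma \ref{hyperplane} shows that, up to duality, $x=0$ and $k'=k+1$. The latter means $d=q_k+2$. Now $R$ is a skew form $\omega$ on $D$ with $C\subset\ker\omega$, and all $E_p$ are isotropic. By Proposition \ref{stair}(1), $\dim(\ker\omega/U)\leq1$. So $y\leq1$.

Suppose that $y=1$ and $L=\{z\}$. Then $\omega$ is nondegenerate on $D/C$, so $d-c$ is even. Let $j'+1$ be the last position of a value $\leq d$, and suppose that $w(j'+1)\neq z$. Then $a_{j'}\geq c=b_{c-1}$, so $C\subset E_{j'}$. By Lemma \ref{shape}(1), $c<w(j'+1)<q_1$.

Consider the fiber on $[c,j']$. Its row $p$ is special, with the same $k$ and $k'$, and with $x=y=0$. Its spaces $A_p$ and $B_p$ are $U$ and $D':=D\cap E_{j'}$, where $\dim D'=d-1$, by Lemma \ref{AB}(3). Lemma \ref{image} and Proposition \ref{stair}(1) show that the nonzero form $\omega|_{D'/U}$ has kernel of dimension at most one. But $\dim D'/U=d-c$ is even, and the kernel contains $C/U\neq0$. This is impossible. So $w(j'+1)=z$, and (S2) holds.

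In every case, we have found a section $s_p$ that vanishes on $Y$ and is transversal on $P_p$. For odd rows, transversality follows from Example \ref{isotropic} applied to each $D/U$. A row with several types is not odd, and Lemma \ref{image} together with Proposition \ref{stair}(1) or its dual gives such a section for each of its types. The zero scheme of $s_p$ represents $[S_p]$. Now \eqref{cut} and Lemma \ref{degen}(3) give the last assertion.
\end{proof}

\begin{Prop}\label{S3}
The pair $(A,B)$ is transverse. In particular, {\upshape(S3)} holds.
\end{Prop}
\begin{proof}
Suppose that $e$ crosses $e'$ and $b_p>a_{p'}$, where $p=\lambda(e')-1$ and $p'=\rho(e)$. Put $\varphi=e'^*$. Then $e\in B_p\cap A_{p'}$, and $\varphi$ vanishes on $B_p+A_{p'}$. For general $E\in Y$, we have $e\notin E_p$ and $\varphi(E_{p+1})\neq0$.

Let $i\leq p$ be the position of the value $b_p$, and let $j>p'$ be the position of $a_{p'}+1$. Then $w(i)>w(j)$. For the fiber $Y^E$ on $[i,j]$, Lemma \ref{AB}(3) gives
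$$B_i(Y^E)=B_p\cap E_j,\qquad A_{j-1}(Y^E)=A_{p'}+E_{i-1}.$$
Both spaces contain $e$ and lie in $\ker\varphi$. Replace $Y$ by the smooth variety $Y^E\subset\Fl(E_j/E_{i-1})$, and renumber. We then have $w(1)>w(n)$ and
$$e\in B_1\cap A_{n-1},\qquad\varphi(B_1+A_{n-1})=0,\qquad e\notin A_p,\qquad\varphi(B_{p+1})\neq0.$$

The image of $Y$ in $F(1,n-1;n)$ lies in the incidence divisor of $\mathbb P(B_1)\times\mathbb P(A_{n-1}^\perp)$. This divisor is irreducible, since its bilinear equation has rank at least $b_1-a_{n-1}\geq2$. By Lemma \ref{proj}, the image has the same dimension, so it is the whole divisor. Hence $Y$ contains a flag with $E_1=\langle e\rangle$ and $E_{n-1}=\ker\varphi$.

At this flag, $e\otimes\varphi\in\cA\cap\cB$. It is not in $\cC_0$, because elements of $\cC_0$ map $B_{p+1}$ into $A_p$. By Proposition \ref{smooth}(2), the tangent space of $Y(A,B)$ at this flag has dimension greater than $\ell(\hat w)$. By Proposition \ref{S2} and \eqref{length}, $Y$ is locally cut out in $Y(A,B)$ by $\ell(\hat w)-\ell(w)$ equations. So $Y$ is singular, a contradiction.

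Condition (S3) now follows from Proposition \ref{stack}.
\end{proof}

\subsection{Construction of smooth representatives}
\begin{proof}[Proof of Theorems \ref{main} and \ref{structure}]
Propositions \ref{S1}, \ref{S2} and \ref{S3} show that the conditions are necessary, and that every smooth representative has the stated form.

Conversely, assume (S1)--(S3), and let $(A,B)$ be the transverse pair of Proposition \ref{stack}. By Propositions \ref{admissible} and \ref{smooth}, $Y(A,B)$ is a smooth representative of $\sigma_{\hat w}$. Let $T$ be the product, over the special rows, of the vector spaces of Pl\"ucker equations or skew forms in Theorem \ref{structure}. In an odd row, we keep only the forms that are nondegenerate on $D/C$ or on its dual. These exist because $d-c$ is even.

We claim that the universal section $(s_p)$ of $\bigoplus\cE_p$ on $Y(A,B)\times T$ is transversal. Fix a zero, with underlying flag $E$, and a special row $p$. It suffices to move the point within the zero locus of the other sections in such a way that the differential of $s_p$ is surjective. If the row is not odd, its forms generate $\cE_p$, and we simply vary the form.

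Suppose the row is odd. By duality we may take it to be of isotropic type, with $L=\{z\}$. By Lemma \ref{shape}, the positions $c,\dots,p$ carry the values $d,q_k,\dots,q_1$. So $D\subset B_t$ for $t\geq c$. For $c\leq t<\alpha_z$, we have $A_t=A_{c-1}\subset U=E_{c-1}$. For $t\geq\alpha_z$, the condition on $z$ gives $a_t\geq d=b_p$, and hence $D\subset A_t$. Therefore the group
$$\Gamma:=\{g\in GL(V)\mid g|_U=\mathrm{id},\ (g-1)V\subset D\}$$
fixes $E_t$ for $t<c$, and preserves $A_t$ and $B_t$ for $t\geq c$. So $\Gamma E\subset Y(A,B)$.

Any other special row $\tilde p$ satisfies $\tilde p<c$ or $\tilde p>p$. In the first case $\Gamma$ fixes $E_{\tilde p}$, so the condition of that row is preserved. In the second case, its spaces $\tilde C$ and $\tilde D$ are among the $A_t,B_t$ with $t\geq p$. Indeed, if $\tilde p$ is odd of isotropic type, then $w$ decreases on the positions $\tilde c,\dots,\tilde p$, so $\tilde c>p$. Thus $\Gamma$ acts on the forms of the rows $\tilde p>p$.

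Let $\Gamma$ move $E$ and these forms, and keep the remaining forms fixed. All sections other than $s_p$ vanish along this orbit. The group $\Gamma$ acts transitively on $G(k+1,D/U)$, and the form of row $p$ has a one-dimensional kernel on $D/U$. By Example \ref{isotropic}, the differential of $s_p$ along the orbit is surjective. This proves the claim.

By generic smoothness, a general point of $T$ gives a transversal section on $Y(A,B)$. Its zero scheme is smooth, and has class $\sigma_w$ by \eqref{class}. In particular it is nonempty. It is irreducible, because a Schubert class is not a sum of two nonzero effective classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{family}]
The transverse pairs form one $GL(V)$-orbit. By Theorem \ref{structure}, the smooth representatives are therefore the fibers of a smooth projective family over an open subset of the irreducible variety $GL(V)\times T$.
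\end{proof}

\end{document}
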